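\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ZZ}{{\mathcal Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two poles of arbitrary weights]{Green function with two poles of arbitrary weights in~the~ball and the bidisc}
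\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pluricomplex Green function and the Lempert function with two poles coincide in the Euclidean ball and in the bidisc if the weights are equal. For different weights this may fail.

We determine all positions and weights of two poles for which the equality holds in these domains. In each case the answer is one inequality between the weights and the distances of the poles. We also obtain a formula for the Green function of the ball with any two weighted poles, and a formula in the bidisc whenever the equality holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Green and Lempert functions with two weighted poles. We begin with notation. The unit disc is denoted by $\DD$, its boundary by $\TT$, and the Euclidean unit ball of $\CC^n$ by $\BB_n$. For $c\in\DD$ we put $m_c(\la)=(c-\la)/(1-\bar c\la)$.

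Fix distinct points $p,q$ of a bounded convex domain $D$ and weights $\nu_p,\nu_q>0$. The \emph{Green function} $g$ is the supremum of the negative plurisubharmonic functions $U$ on $D$ such that $U-\nu_p\log|\cdot-p|$ is bounded above near $p$ and $U-\nu_q\log|\cdot-q|$ is bounded above near $q$. We call such functions \emph{competitors}.

A \emph{marked disc} is a map $\phi\in\OO(\DD,D)$ together with a point $\la_p\in\phi^{-1}(p)$, or a point $\la_q\in\phi^{-1}(q)$, or both. Its \emph{potential} is
$$v=\nu_p\log|m_{\la_p}|+\nu_q\log|m_{\la_q}|,$$
where the term of a missing mark is omitted. The \emph{Lempert function} $l(z)$ is the infimum of $v(\la)$ over all marked discs and all $\la$ with $\phi(\la)=z$. Requiring both marks gives the same function \cite{NP}. One always has $g\le l$.

For one pole the two functions agree by Lempert's theorem \cite{Lem}. Coman \cite{Com} computed $g$ for two poles of equal weights in the ball (see also \cite{EZ}), found that $g=l$, and conjectured this equality for arbitrary weighted poles in convex domains. For two poles of equal weights in the bidisc it was proved by Kosi\'nski, Thomas and Zwonek \cite{KTZ}, and Hulse \cite{Hul} gave a formula for $g$ in that case. Kosi\'nski \cite{Kos} extended the equality to polydiscs. With three or four poles the conjecture fails even for equal weights \cite{Tho,TT}.

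Much less is known about two poles of different weights. Carlehed and Wiegerinck \cite{CW} computed $g$ for poles on a coordinate axis of the bidisc and obtained a counterexample. Wikstr\"om \cite{Wik} found a counterexample in the ball. To our knowledge it has remained open for which poles and weights the conjecture is true in these two domains. We also know of no formula for $g$ with different weights, either in the ball or for poles in general position in the bidisc.

\bigskip

Our main result decides the two-pole conjecture in both domains.

\begin{theorem}\label{main}
Let $\nu_p\ge\nu_q>0$.
\begin{enumerate}[(a)]
\item Let $D=\DD^2$ and $r_j=|m_{p_j}(q_j)|$, $j=1,2$. Then $g\equiv l$ if and only if
$$r_1r_2\ge\frac{\nu_p-\nu_q}{\nu_p+\nu_q}.$$
\item Let $D=\BB_n$, $n\ge2$, and let $\rho$ be the norm of the image of $q$ under an automorphism sending $p$ to $0$. Then $g\equiv l$ if and only if
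$$\rho^2\ge\frac{\nu_p-\nu_q}{\nu_p}.$$
\end{enumerate}
\end{theorem}

The formulas for $g$ are given in Propositions~\ref{prop:bidisc} and~\ref{prop:ball}.

\bigskip

In the bidisc we use discs whose components are Blaschke products of degree two, and an open-closed argument showing that there are enough of them. For equal weights both come from \cite{KTZ,Kos}, where extremality is certified by holomorphic left inverses. For different weights we deform the discs together with the weights and verify directly that the resulting function is plurisubharmonic, in the spirit of \cite{Lem,Com}. In the ball we use the partial Legendre transform of Kiselman \cite{Kis}. Its relation to Hele-Shaw flows and to discs on which a solution of the Monge--Amp\`ere equation is harmonic is due to Ross and Witt Nystr\"om \cite{RWN}. In our case the flow can be written down explicitly.

\section{Statement of results}\label{sec:results}

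For $0<r<1$ and $\la\in\DD$ we write throughout
$$R=r^2,\qquad \alpha=\la,\qquad \beta=\frac{\la-r}{1-r\la}.$$
A disc marked at $\la_p=0$ and $\la_q=r$ has the potential $v=\nu_p\log|\alpha|+\nu_q\log|\beta|$.

Consider first the bidisc. After applying an automorphism and rescaling the weights we have
$$p=(0,0),\quad q=(r_1,r_2),\quad r_1\ge r_2\ge0,\quad \nu_p=1+\kappa,\quad\nu_q=1-\kappa,$$
where $|\kappa|<1$. We allow both signs of $\kappa$. The easy case $r_2=0$ is treated at the end of Section~\ref{sec:bidisc}, and until then $r_2>0$.

Put $z_j^*=m_{r_j}(z_j)$. The Green functions with one pole of weight one are $g_p=\log\max_j|z_j|$ and $g_q=\log\max_j|z_j^*|$. Let
$$H_p=\{|z_1|=|z_2|\},\qquad H_q=\{|z_1^*|=|z_2^*|\},$$
and let $\II$ be the union of the graphs of all $f\in\OO(\DD,\DD)$ with $f(0)=0$, $f(r_1)=r_2$. These sets are closed in $\DD^2$. The competitor
$$G(z)=\nu_p\log|z_1|+\nu_q\log|z_1^*|$$
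agrees with the potential on each of the graphs, so $g=l=G$ on $\II$. We put
$$\UU=\DD^2\setminus(\II\cup H_p\cup H_q).$$
Note that $\UU\cup\II$ is dense. For $r_1<r<1$ and $\omega\in\TT^2$ define a disc $\phi$, marked at $0$ and $r$, by
\begin{equation}\label{eq:disc}
\phi_j(\la)=\alpha\,\frac{s_j+\omega_j\beta}{1+s_j\omega_j\beta},\qquad s_j=\frac{r_j}{r},\quad j=1,2.
\end{equation}
Finally, for $\zeta\in\CC\setminus\{0,1\}$ let
$$E(\zeta)=r_1|\zeta|+r_2|1-\zeta|-1,\qquad F(\zeta)=\frac{|\zeta|}{r_1}+\frac{|1-\zeta|}{r_2}-1>0.$$

\begin{prop}\label{prop:bidisc}
Let $0<|\kappa|\le r_1r_2$. Then $g\equiv l$. Moreover, every point of $\UU$ lies on exactly one disc \eqref{eq:disc} with
$$R=\frac{E(\zeta)}{\kappa F(\zeta)}\in(r_1^2,1),\qquad \omega_1=\frac{\zeta}{|\zeta|},\qquad\omega_2=\frac{1-\zeta}{|1-\zeta|},$$
and on each of these discs $g\circ\phi=\nu_p\log|\alpha|+\nu_q\log|\beta|$.
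\end{prop}

We turn to the ball, whose points we write as $(z,w)\in\CC\times\CC^{n-1}$. We may assume that
$$p=(0,0),\qquad q=(\rho,0),\qquad\nu_p=1,\qquad\nu_q=a\in(0,1].$$
Let $R_1=\min\{1,\rho^2/(1-a)\}$, with $R_1=1$ if $a=1$. For $\rho^2<R<R_1$ define $x,y\in(0,\rho)$ and $t$ by
\begin{equation}\label{eq:xyt}
y=m_\rho(x),\qquad R-\rho y=a(R-\rho x),\qquad t=(1+xy)\frac{R-\rho^2}{R-\rho x}.
\end{equation}
We shall see that $R\mapsto t$ is an increasing bijection onto an interval $(0,t_1)$, where $t_1\le a$.

To every $t\in(0,1)$ we attach one or two marked discs $(Z,W)$ in $\BB_2$. For $t<t_1$ we take the disc
\begin{equation}\label{eq:two}
Z=\alpha\,\frac{s+x\beta}{1+sx\beta},\qquad W=\frac{\sqrt{(1-s^2)(1-x^2)}\;\alpha\beta}{1+sx\beta},\qquad s=\frac\rho r,
\end{equation}
with $v=\log|\alpha|+a\log|\beta|$. For $t\ge t_1$ we take
\begin{equation}\label{eq:onep}
Z=\sqrt{1-t}\,\la,\qquad W=\sqrt t\,\la,\qquad v=\log|\la|.
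\end{equation}
If $t_1\le t<a$, we put $x=\sqrt{1-t/a}$ and take in addition
\begin{equation}\label{eq:oneq}
Z=\frac{\rho+x\la}{1+\rho x\la},\qquad W=\frac{\sqrt{(1-\rho^2)(1-x^2)}\;\la}{1+\rho x\la},\qquad v=a\log|\la|.
\end{equation}
The maps $Z$ attached to $t$ are univalent and have disjoint images. Let $\Omega_t$ be the union of these images. Define $\delta_t$ on $\DD$ by
$$\delta_t\circ Z=v+\frac t2\log\frac{1-|Z|^2}{|W|^2},\qquad \delta_t=0\ \text{ off }\Omega_t,$$
and put $\delta_0(z)=\log|z|+a\log|m_\rho(z)|$, $\delta_1=0$.

\begin{prop}\label{prop:ball}
For all $\rho$ and $a$ the Green function of the ball is
$$g=\max_{0\le t\le1}U_t,\qquad\text{where}\quad U_t(z,w)=\frac t2\log\frac{|w|^2}{1-|z|^2}+\delta_t(z)$$
and $U_0=\delta_0$. If $\rho^2\ge1-a$, then $g\equiv l$. If $\rho^2<1-a$, then $g<l$ exactly on the non-empty open set
$$\Gamma=\Big\{(z,w):\ |z|<s,\ \ \Big|\frac zs\,m_{\rho/s}\Big(\frac zs\Big)\Big|<\frac{|w|}{\sqrt a}<\frac{|z|}s\Big\},\qquad s=\sqrt{1-a}.$$
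\end{prop}

Section~\ref{sec:prel} collects elementary facts. In Section~\ref{sec:stat} we introduce stationary discs in the bidisc. The two computations that produce the threshold $r_1r_2$ are in Section~\ref{sec:main}. The proofs for the bidisc and for the ball follow, and the latter uses only Section~\ref{sec:prel}.

\section{Preliminaries}\label{sec:prel}

Recall that $g$ is itself a competitor and that $g\le l\le\min\{\nu_pg_p,\nu_qg_q\}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $U$ is a competitor and $\phi$ is a marked disc, then $U\circ\phi\le v$. Equality at one unmarked point implies equality everywhere.
\item The infimum defining $l$ is attained, and the set $\{g=l\}$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U\circ\phi-v$ extends subharmonically through the marked points, so (a) is the maximum principle. For (b), normalize the discs by $\phi(0)=z$ and apply Montel's theorem, dropping any mark that tends to $\TT$. This shows that the infimum is attained and that $l$ is lower semicontinuous. Since $g$ is upper semicontinuous, $\{l\le g\}$ is closed.
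\end{proof}

\begin{lemma}\label{lem:rigid}
Let $a,r\in(0,1)$ and let $(f,h):\DD\to\DD\times\CC^k$ be a disc marked with respect to the poles $(0,0)$, $(r,0)$ of weights $1$, $a$. Assume that $(1-a)\log|f|+a\log|h|=v$ and that $|f(\la)|\to1$ as $|\la|\to1$. Then $|h|\equiv|f|$ or $|h|\equiv|f|\,|m_r\circ f|$.
\end{lemma}

\begin{proof}
The function $f$ is a non-constant finite Blaschke product, and it can vanish only at $\la_p$. Hence this mark is present. Both $f$ and $h$ vanish there and the weight is $1$, so the zero of $f$ is simple. Thus $f$ is an automorphism, and $v$ equals $\log|f|$ or $\log|f|+a\log|m_r\circ f|$.
\end{proof}

Put $\chi_\pm=\beta\pm1/\beta$ and $\eps=dr/r$. The relation $\alpha=(\beta+r)/(1+r\beta)$ gives
\begin{gather}
(1-r\alpha)(1+r\beta)=1-R,\label{eq:id0}\\
r(1-|\alpha|^2)(\beta+\bar\beta)=|\alpha|^2-|\beta|^2-R(1-|\alpha\beta|^2),\label{eq:id1}\\
(1-R)\,d\log\beta=(1+R+r\chi_+)\,d\log\alpha+r\chi_-\,\eps.\label{eq:id2}
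\end{gather}
Moreover, for $0<s<1$ and $|\omega|\le1$,
\begin{equation}\label{eq:swap}
m_{rs}\Big(\alpha\,\frac{s+\omega\beta}{1+s\omega\beta}\Big)=-\beta\,\frac{s-\omega^*\alpha}{1-s\omega^*\alpha},\qquad\omega^*=m_{rs}(\omega).
\end{equation}

We shall use two standard facts on plurisubharmonic functions. First, a continuous function is plurisubharmonic if every $C^2$ function touching it from above has a non-negative Levi form at the point of contact (see \cite{EGZ}). Second, a negative plurisubharmonic function extends plurisubharmonically across a closed real analytic subset of dimension at most $2$ of a domain in $\CC^2$. Indeed, such a set is polar in $\RR^4$ in every complex linear system of coordinates, so the extension by upper limits is subharmonic in all of them.

The case of equal weights enters through the following result.

\begin{theorem}[{\cite[Theorem 1]{KTZ}}]\label{thm:KTZ}
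Let $D=\DD^2$ and $\nu_p=\nu_q=1$. For every $z\in\DD^2$ there is $f\in\OO(\DD^2,\DD)$ with $f(p)=f(q)=0$ and $\log|f(z)|=g(z)=l(z)$.
\end{theorem}

\section{Stationary discs; definition and basic properties}\label{sec:stat}

Write $x_j=r_j^2$ and $\omega_j=e^{i\tau_j}$. We associate with the disc \eqref{eq:disc} the following vectors of $\RR^3$, whose coordinates are numbered $0,1,2$:
$$Y^j=(1-r_j\cos\tau_j,\ x_j-r_j\cos\tau_j,\ r_j\sin\tau_j),\qquad K=(1,\kappa R,0).$$

\begin{definition}
The disc \eqref{eq:disc} is \emph{stationary} if $K=t_1Y^1+t_2Y^2$ for some $t_1,t_2\ge0$. It is \emph{regular} if $r_1\omega_1\ne r_2\omega_2$.
\end{definition}

Equivalently, stationarity means that
\begin{equation}\label{eq:stat}
S:=\sum_jt_jr_j\omega_j\in\RR,\qquad\sum_jt_j=1+S,\qquad\sum_jt_jx_j=S+\kappa R.
\end{equation}
The first coordinate gives $t_j\le1/(1-r_j)$. Consider the quadratic forms
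$$Q_x(Y)=xY_0^2-Y_1^2-(1-x)Y_2^2.$$
We use the same symbol for their bilinear forms. A direct computation shows that
\begin{equation}\label{eq:Q}
Q_x(Y^j)=(x-x_j)J_j,\quad J_j=|1-r_j\omega_j|^2,\qquad Q_x(K)=x-\kappa^2R^2.
\end{equation}
Since also $Y^j_0-Y^j_1=1-x_j$, the vectors $Y^1,Y^2$ are independent if and only if the disc is regular.

\begin{remark}\label{rem:reg}
If $K$ is parallel to some $Y^k$, then $\kappa^2R^2=x_k$ by \eqref{eq:Q}, so $\kappa^2R^3>x_1x_2$. Hence a stationary disc with $\kappa^2R^3\le x_1x_2$ is regular and has $t_1,t_2>0$.

The zeros of $\phi_j$ are given by $\alpha=0$ and $\beta=-s_j\bar\omega_j$. Thus the components of a regular disc have different zero divisors. In particular $\phi_1/\phi_2$ is not constant. Moreover, $\phi(\la)\notin\II$ for $\la\ne0,r$. Otherwise some $f\circ\phi_1$, where $f\in\OO(\DD,\DD)$ and $f(0)=0$, would agree with the Blaschke product $\phi_2$ at three points. By the uniqueness part of Pick's theorem it would agree with it everywhere, and the divisors would be equal.
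\end{remark}

\begin{remark}\label{rem:sym}
The involution $z\mapsto z^*$ interchanges the poles. By \eqref{eq:swap} it carries the disc \eqref{eq:disc}, reparametrized by $m_r$, to the disc with the same $r$ and with $\omega_j^*=m_{r_j}(\omega_j)$. One checks that
$$\frac{J_j}{1-x_j}\,Y^j(\omega_j^*)=(Y^j_0,-Y^j_1,-Y^j_2).$$
So stationary discs for $\kappa$ go to stationary discs for $-\kappa$, and statements about one pole transfer to the other.
\end{remark}

On the three-dimensional manifold of pairs $(\la,r)$, $\la\ne0,r$, consider the triple of forms
$$\vartheta=\Big(d\log(\alpha\beta),\ \ \frac1R\,d\log\frac\alpha\beta,\ \ \frac ir(\chi_-\,d\log\alpha+\chi_+\,\eps)\Big).$$

\begin{lemma}\label{lem:first}
The components of $\re\vartheta$ are linearly independent at every point, and $dv=K\cdot\re\vartheta$. Regard $z_j=\phi_j(\la)$ as a function of $\la$, $r$ and the complex variable $\omega_j$. At points with $|\omega_j|=1$ we have
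\begin{equation}\label{eq:first}
h_j\,dz_j=Y^j\cdot\vartheta+(1-s_j^2)\,d\log\omega_j,\qquad h_j=\frac{(1+s_j\omega_j\beta)^2}{\omega_j\alpha\beta}\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $dv$ is immediate. Suppose that $\re\vartheta$ vanishes on a tangent vector. On this vector $d\log\alpha=ic$ with $c$ real, and $d\log\beta$ is imaginary. The real part of \eqref{eq:id2} and the last component of $\re\vartheta$ give
$$c\im\chi_+=\eps\re\chi_-,\qquad c\re\chi_-=-\eps\im\chi_+.$$
As $(\im\chi_+)^2+(\re\chi_-)^2=(|\beta|-1/|\beta|)^2>0$, we get $c=\eps=0$.

Now differentiate \eqref{eq:disc}, omitting the index $j$ and using $ds=-s\eps$:
\begin{multline*}
h\,dz=(1+s^2)\,d\log\alpha+(1-s^2)\,d\log(\omega\beta)\\
+s\cos\tau\,(\chi_+\,d\log\alpha+\chi_-\,\eps)+is\sin\tau\,(\chi_-\,d\log\alpha+\chi_+\,\eps).
\end{multline*}
Rewriting the term with $\cos\tau$ by means of \eqref{eq:id2} yields \eqref{eq:first}.
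\end{proof}

\begin{lemma}\label{lem:limit}
Let $\phi^n$ be stationary for $\kappa_n\to\kappa\in(-1,1)$, and let $\phi^n(\la_n)\to z\in\DD^2\setminus\{p,q\}$. Pass to a subsequence along which $r,\omega,t_1,t_2,\alpha,\beta$ converge, and denote the limits by the same letters. Then $\alpha\beta\ne0$ and one of the following holds:
\begin{enumerate}[(i)]
\item $r_1<r<1$, $|\alpha|<1$, the limit disc $\phi$ is stationary and $z=\phi(\alpha)$;
\item $r=r_1$, $z\in\II$ and $z_1=\alpha$;
\item $r=1$, $\alpha=1$ and $z_j^*=-\omega_j\beta$ for $j=1,2$, so that $z\in H_q$;
\item $r=1$, $\beta=-1$ and $z\in H_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schwarz lemma $|z_j|\le|\alpha|$ and $|z_j^*|\le|\beta|$, so $\alpha\beta\ne0$. Suppose that $|\alpha|=|\beta|=1$. Since $|z_j|<1$, we must have $1+s_j\omega_j\beta=0$ for both $j$. Then $r=r_1=r_2$ and $\omega_1=\omega_2$, so $K$ is parallel to $Y^1$. By \eqref{eq:Q} this gives $\kappa^2R=1$, which is false. Hence one of $\alpha,\beta$ lies in $\DD$.

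If $r<1$, both do, and we get (i) or (ii). If $r=1$, then $\alpha=1$ or $\beta=-1$ by \eqref{eq:id0}, and \eqref{eq:disc} gives (iii) or (iv).
\end{proof}

\section{Main construction}\label{sec:main}

Let $\mathcal P$ be the five-dimensional manifold of all $(\la,r,\omega)$ such that the disc \eqref{eq:disc} is regular and $\la\ne0,r$. Define
$$\Phi(\la,r,\omega)=\phi(\la),\qquad n=Y^1\times Y^2,\qquad\sigma=n\cdot K.$$
The function $\sigma$ does not depend on $\la$ and vanishes on stationary discs.

\begin{lemma}\label{lem:second}
Let $\phi$ be a regular stationary disc.
\begin{enumerate}[(a)]
\item If $\kappa^2R^3<x_1x_2$, then $(\Phi,\sigma)$ is a local diffeomorphism at $(\la,r,\omega)$ for every $\la\ne0,r$.
\item If $\kappa^2R^3>x_1x_2$, then $g\circ\phi\not\equiv v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the kernel of $d\Phi$. Let $\mathcal T$ be the real three-dimensional space of functions $f=f_0+f_1\beta+\bar f_1/\beta$ with $f_0\in\RR$. Equip it with the Lorentz form $[f,f]=f_0^2-4|f_1|^2$. A non-zero $f$ has a zero in $\DD\setminus\{0\}$ if and only if $[f,f]>0$ and $f_1\ne0$. This zero determines $f$ up to a real factor, and every point of $\DD\setminus\{0\}$ occurs. Write $f'=i\beta\,df/d\beta$. For $f,h\in\mathcal T$ the Wronskian $f'h-fh'$ belongs to $\mathcal T$, is orthogonal to $f$ and $h$, and has Lorentz square $[f,f][h,h]-[f,h]^2$.

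By \eqref{eq:id2} we have $Y^j\cdot\vartheta=C_j\,d\log\alpha-i\eps C_j'$, where
$$C_j=Y^j\cdot\Big(\frac{2+r\chi_+}{1-R},\ -\frac{2r+\chi_+}{r(1-R)},\ \frac{i\chi_-}{r}\Big)\in\mathcal T.$$
Reading off the coefficients we find
$$[C_j,C_k]=c\,Q_R(Y^j,Y^k),\qquad c=\frac4{R(1-R)}.$$
Put $D_j=R-x_j>0$ and $b=Q_R(Y^1,Y^2)$. The functions $C_1,C_2$ are independent and $[C_j,C_j]=cD_jJ_j>0$. So they have no common zero in $\DD\setminus\{0\}$, and $\Delta=b^2-D_1D_2J_1J_2$ is positive by the reverse Cauchy--Schwarz inequality.

Let $\mu_j=(1-s_j^2)\,d\tau_j$. By \eqref{eq:first}, a tangent vector lies in $\ker d\Phi$ if and only if
$$C_j\,d\log\alpha-i\eps C_j'+i\mu_j=0,\qquad j=1,2.$$
For given $(\mu_1,\mu_2,\eps)$ this system has a solution $d\log\alpha$, necessarily unique, exactly when
$$N=\mu_1C_2-\mu_2C_1-\eps(C_1'C_2-C_1C_2')$$
vanishes at $\beta$. The map $(\mu_1,\mu_2,\eps)\mapsto N$ is an isomorphism onto $\mathcal T$, and
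\begin{equation}\label{eq:NN}
[N,N]=c\,(D_2J_2\mu_1^2-2b\mu_1\mu_2+D_1J_1\mu_2^2-c\Delta\eps^2).
\end{equation}

Thus $\ker d\Phi$ is a line. By Lemma~\ref{lem:first}, the value of $\re\vartheta$ on a non-zero vector of this line is non-zero and orthogonal to $Y^1,Y^2$. Let $X$ be the vector field on $\mathcal P$ with $d\Phi(X)=0$ and $\re\vartheta(X)=n$. Then
\begin{equation}\label{eq:Xv}
Xv=\sigma.
\end{equation}
As $\la$ runs over the connected set $\DD\setminus\{0,r\}$, the element $N$ corresponding to $X$ stays in one nappe of the cone $\{[N,N]>0\}$. It meets every ray of this nappe except two, which correspond to $\beta=0$ and $\beta=-r$.

Next we compute $d\sigma$ at a stationary disc. One checks that
$$\Big(Y^j\times\frac{dY^j}{d\tau_j}\Big)\cdot V=-Q_{x_j}(Y^j,V),\qquad V\in\RR^3.$$
Put $b_j=Q_{x_j}(Y^1,Y^2)$. Since $K=t_1Y^1+t_2Y^2$,
$$d\sigma=-t_1b_1\,d\tau_1+t_2b_2\,d\tau_2+\kappa n_1\,dR
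=R\Big(-\frac{t_1b_1}{D_1}\mu_1+\frac{t_2b_2}{D_2}\mu_2+2\kappa n_1\eps\Big).$$
The square of this functional in the form dual to \eqref{eq:NN} is $R^2/(c\Delta)$ times $M-\kappa^2R(1-R)n_1^2$, where
$$M=\frac{2b\,t_1t_2b_1b_2}{D_1D_2}-\frac{t_1^2b_1^2J_1}{D_1}-\frac{t_2^2b_2^2J_2}{D_2}.$$

\begin{claim}
We have
$$M-\kappa^2R(1-R)n_1^2=\frac{x_1x_2-\kappa^2R^3}{D_1D_2}\,\big((1-R)(1-\kappa^2R)n_1^2+n_2^2\big).$$
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $x_1\ne x_2$. Indeed, one can perturb $r_1$, keeping $r$, $\omega$ and the ratio $t_1r_1:t_2r_2$ fixed, and determine $t_1,t_2,\kappa$ from \eqref{eq:stat}.

Put $\xi=\kappa R$. As $Q_x$ is affine in $x$, we have $(x_1-x_2)b=D_2b_1-D_1b_2$. Expanding $Q_{x_j}(K)$ with the help of \eqref{eq:Q} gives
\begin{align*}
x_1-\xi^2&=2t_1t_2b_1+(x_1-x_2)t_2^2J_2,\\
x_2-\xi^2&=2t_1t_2b_2-(x_1-x_2)t_1^2J_1.
\end{align*}
Therefore
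$$(x_1-x_2)M=\frac{b_1^2(x_2-\xi^2)}{D_1}-\frac{b_2^2(x_1-\xi^2)}{D_2}.$$
The Gram determinant of $Y^1,Y^2$ for $Q_{x_j}$ is $-b_j^2$, and $n_0=-\xi n_1$ because $\sigma=0$. So Lagrange's identity reads
$$b_j^2=(1-x_j)(x_j-\xi^2)n_1^2+x_jn_2^2.$$
Substituting this and dividing by $x_1-x_2$ we obtain
$$D_1D_2M=(1-R)(x_1-\xi^2)(x_2-\xi^2)n_1^2+(x_1x_2-\xi^2R)n_2^2.$$
It remains to note that
$$(x_1-\xi^2)(x_2-\xi^2)-\kappa^2RD_1D_2=(1-\kappa^2R)(x_1x_2-\kappa^2R^3).\qedhere$$
\end{proof}

Since $n\ne0$ and $n_0=-\kappa Rn_1$, the last factor in the claim is positive. In case (a) the functional $d\sigma$ has positive square, so it has no zero on $\{[N,N]>0\}$. Hence $X\sigma\ne0$, which proves (a).

In case (b) it has negative square, so it takes both signs on each nappe. Hence $X\sigma<0$ for some $\la\ne0,r$. At this point $Xv=0$ and $X^2v<0$ by \eqref{eq:Xv}. Moving along $X$ we find a marked disc through $\phi(\la)$ whose potential there is smaller than $v(\la)$. Thus $g(\phi(\la))<v(\la)$.
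\end{proof}

\begin{lemma}\label{lem:extremal}
Let $z\in\UU$ and suppose that $g(z)=l(z)<\min\{\nu_pg_p(z),\nu_qg_q(z)\}$. Then $z$ lies on a stationary disc with $g\circ\phi\equiv v$ and $\kappa^2R^3\le x_1x_2$.
\end{lemma}

\begin{proof}
A disc realizing $l(z)$ carries both marks, which we place at $0$ and $r$. Let it pass through $z$ at $\la$. The Schwarz lemma gives $r\ge r_1$, and $r>r_1$ because $z\notin\II$. By the Schur algorithm the disc has the form \eqref{eq:disc} with holomorphic functions $\omega_j:\DD\to\overline\DD$. We replace them by the constants $\omega_j(\la)$.

Keep $z$ fixed and solve \eqref{eq:disc} for $\omega_j$:
$$\omega_j=\frac{z_j-s_j\alpha}{\beta(\alpha-s_jz_j)}.$$
These are smooth functions of $(\la,r)$ near our point. This point minimizes $v$ under the constraints $|\omega_j|\le1$. For an active constraint, \eqref{eq:first} gives
$$(1-s_j^2)\,d\log|\omega_j|=-Y^j\cdot\re\vartheta.$$
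As $Y_0^j>0$, there is a direction in which all active $|\omega_j|$ strictly decrease. So the Kuhn--Tucker theorem applies, and $K=\sum t_jY^j$, where $t_j\ge0$ and the sum is over the active indices.

If both constraints are active, the disc is stationary. It is regular, since otherwise $r_1=r_2$ and $z$ would lie on the diagonal, which is then contained in $\II$. Lemmas~\ref{lem:basic}(a) and~\ref{lem:second}(b) give the assertion.

Suppose that $|\omega_j|<1$. Then $K=t_kY^k$ for the other index $k$, so $\kappa^2R^3>x_1x_2$. Vary $\omega_j$, keeping $\la,r,\omega_k$ fixed. The subharmonic function $\omega_j\mapsto g(\phi(\la))$ attains its upper bound $v(\la)$ in $\DD$. Hence it equals $v(\la)$ on $\DD$ and, by upper semicontinuity, on $\overline\DD$. A suitable $\omega_j\in\TT$ now gives a regular stationary disc with $g\circ\phi\equiv v$. This contradicts Lemma~\ref{lem:second}(b).
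\end{proof}

For the rest of this section let $|\kappa|\le r_1r_2$. Then $\kappa^2R^3<x_1x_2$ for all $R<1$. By Remark~\ref{rem:reg} every stationary disc is regular, and near it stationarity is equivalent to $\sigma=0$. By Lemma~\ref{lem:second}(a) the restriction of $\Phi$ to the stationary part of $\mathcal P$ is a local diffeomorphism. We call the composition of $v$ with a local inverse a \emph{branch}. Branches are smooth and depend smoothly on $\kappa$. By Lemma~\ref{lem:first} a branch $u$ satisfies
\begin{equation}\label{eq:grad}
2\partial u=t_1h_1\,dz_1+t_2h_2\,dz_2.
\end{equation}

\begin{lemma}\label{lem:levi}
The Levi form of a branch has rank exactly one, and its kernel is tangent to the stationary discs. For $\kappa\ne0$ the stationary discs are those listed in Proposition~\ref{prop:bidisc}.
\end{lemma}

\begin{proof}
Consider all solutions of \eqref{eq:stat} with $|\kappa|R<r_1r_2$, treating $\kappa$ as a variable. We have
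$$\kappa R-r_1r_2=(r_1-r_2)(t_1r_1-t_2r_2)-(1-r_1r_2)S.$$
Since $|t_1r_1-t_2r_2|\le|S|$ and $r_1-r_2<1-r_1r_2$, it follows that $S>0$. Put $\zeta=t_1r_1\omega_1/S$, so that $1-\zeta=t_2r_2\omega_2/S$. Then \eqref{eq:stat} becomes
$$S=1/F(\zeta),\qquad\kappa R=E(\zeta)/F(\zeta).$$
Thus $(\zeta,R)$ are coordinates on the set of solutions, and the last assertion follows.

By \eqref{eq:first} and \eqref{eq:grad} the pull-back of $\im(2\partial u)$ is
$$\nu_p\,d\arg\alpha+\nu_q\,d\arg\beta+\Theta,\qquad\Theta=\sum_jt_j\Big(1-\frac{x_j}R\Big)d\tau_j.$$
Hence the pull-back of $2i\partial\bar\partial u$ is $d\Theta$, restricted to a level set of $\kappa$. This form does not involve $\la$, so the tangent line of the disc lies in the kernel. It remains to show that $d\Theta\wedge d\kappa\ne0$.

Let $*$, $\nabla^2$ and $dA$ be the Hodge star, the Laplacian and the area form of the $\zeta$-plane. For $\kappa\ne0$,
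$$\Theta=\frac{*dF-R^{-1}{*dE}}F=*d\log F-\kappa\,{*d\log|E|}.$$
If $f=c_1|\zeta|+c_2|1-\zeta|-1$, the law of cosines gives
$$f\,\nabla^2f-|\nabla f|^2=-\frac{c_1c_2}{|\zeta||1-\zeta|}\Big(\frac{|\zeta|}{c_1}+\frac{|1-\zeta|}{c_2}-1\Big).$$
We apply this to $F$ and $E$, and use $E=\kappa RF$ and $dA\wedge d\kappa=-(\kappa/R)\,dA\wedge dR$:
\begin{align*}
d\Theta\wedge d\kappa&=\Big(\frac{\kappa r_1r_2F}{E^2}-\frac E{r_1r_2F^2}\Big)\frac{dA\wedge d\kappa}{|\zeta||1-\zeta|}\\
&=-\frac{x_1x_2-\kappa^2R^3}{r_1r_2|\zeta||1-\zeta|FR^3}\,dA\wedge dR.
\end{align*}
By continuity the last expression is valid for $\kappa=0$ too. It does not vanish.
\end{proof}

\begin{lemma}\label{lem:unique}
For every $z\in\UU$ there is exactly one pair consisting of a stationary disc $\phi$ and a point $\la$ with $\phi(\la)=z$. The corresponding branch is plurisubharmonic.
\end{lemma}

\begin{proof}
Let $\kappa$ vary in $[-r_1r_2,r_1r_2]$. On the set of stationary quadruples $(\la,r,\omega,\kappa)$ the map $(\Phi,\kappa)$ is a local homeomorphism. Over $\UU\times[-r_1r_2,r_1r_2]$ it is proper by Lemma~\ref{lem:limit}, hence a finite covering. So the number of pairs over $z$ does not depend on $\kappa$. By Lemma~\ref{lem:levi}, neither does the sign of the non-zero eigenvalue of the Levi form of a branch. It is therefore enough to treat $\kappa=0$.

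Let $f$ be given by Theorem~\ref{thm:KTZ}. Suppose that $l(z)=g_p(z)=\log|z_j|$, and let $k$ be the other index. Then $|f/z_j|$ attains its upper bound $1$ in the domain $\{|z_j|>|z_k|\}$. So $f$ is a unimodular multiple of $z_j$, contrary to $f(q)=0$. Likewise $l(z)<g_q(z)$. Existence now follows from Lemma~\ref{lem:extremal}.

For any stationary disc put $f_j=\sqrt{t_j}\,(1+s_j\omega_j\beta)$. By \eqref{eq:stat} and \eqref{eq:id1},
\begin{multline*}
\sum_j|f_j|^2(1-|\phi_j|^2)\\=(1+S)(1-|\alpha\beta|^2)+\frac SR(|\beta|^2-|\alpha|^2)+\frac Sr(1-|\alpha|^2)(\beta+\bar\beta)=1-|\alpha\beta|^2.
\end{multline*}
By polarization there is a unitary matrix sending $(1,f_1\phi_1,f_2\phi_2)$ to $(\alpha\beta,f_1,f_2)$ for all $\la$. Its transfer function (see \cite[Chapter 11]{AM}) is a holomorphic function $T:\DD^2\to\overline\DD$ with $T\circ\phi=\alpha\beta$. Then $\log|T|$ is a competitor, so $g\circ\phi=v$. Consequently every branch coincides with $g$ and is plurisubharmonic.

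Let $\phi(\la)=\tilde\phi(\tilde\la)=z$ for two stationary discs. Near these points both are integral curves of the kernel of the Levi form of $g$. Hence $\tilde\phi=\phi\circ m$ for a conformal germ $m$ with $m(\tilde\la)=\la$. By Remark~\ref{rem:reg} each of the rational maps $\phi,\tilde\phi$ takes the value $p$ once and with non-zero derivative. So they are birational onto their common image, and $m$ is a M\"obius map. It preserves $\DD$, fixes $0$ and sends $\tilde r$ to $r$. Thus it is the identity.
\end{proof}

\section{Proof for the bidisc}\label{sec:bidisc}

\begin{proof}[Proof of Proposition~\ref{prop:bidisc}]
By Lemma~\ref{lem:unique} the branches define a negative plurisubharmonic function $u$ on $\UU$. Put $u=G$ on $\II$. Then $G\le g\le l\le u$ on $\UU\cup\II$. We shall extend $u$ to a competitor.

There is $c>0$ such that all stationary discs satisfy
\begin{equation}\label{eq:gap}
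|r_1\omega_1-r_2\omega_2|\ge c.
\end{equation}
Otherwise $K$ would be parallel to $Y^1$ in a limit, and $r_1=|\kappa|R\le r_1r_2$. It follows that $\sum_j|s_j+\omega_j\beta|\ge c$, whence $|z_1|+|z_2|\ge c|\alpha|/2$ on stationary discs. So $u\le\nu_pg_p+O(1)$. By Remark~\ref{rem:sym} also $u\le\nu_qg_q+O(1)$.

Let $\ZZ=(H_p\cap H_q)\cup\{p,q\}$. The connected real analytic hypersurface $H_p\setminus\{p\}$ contains the point $(-r_2,r_2)\notin H_q$. Hence $\dim\ZZ\le2$. Outside $\ZZ$ the sets $\II,H_p,H_q$ are pairwise disjoint. For $r_1>r_2$ this is the Schwarz lemma, and for $r_1=r_2$ the set $\II$ is the diagonal and lies in $\ZZ$.

\begin{claim}
The function $u$ extends to a continuous plurisubharmonic function on $\DD^2\setminus\ZZ$.
\end{claim}

\begin{proof}[Proof of claim]
Let $z^0\in\II\setminus\ZZ$. By Remark~\ref{rem:reg}, only case (ii) of Lemma~\ref{lem:limit} can occur for points of $\UU$ tending to $z^0$. So $u$ is continuous at $z^0$. A $C^2$ function touching $u$ from above at $z^0$ also touches the pluriharmonic function $G$ from above. Hence its Levi form is non-negative.

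By symmetry it remains to consider $z^0\in H_q\setminus\ZZ$. If a stationary disc passes through $z^0$, its branch extends $u$ smoothly to a neighborhood of $z^0$, by uniqueness.

Suppose that there is no such disc. Then only case (iii) can occur for points of $\UU$ tending to $z^0$. Hence $u\to\nu_qg_q(z^0)$. Along a subsequence as in Lemma~\ref{lem:limit}, formula \eqref{eq:grad} gives
$$du\to\gamma_1\,d\log|z_1^*|+\gamma_2\,d\log|z_2^*|,\qquad\gamma_j=t_j(1-x_j).$$
Put $k_j=|1-r_j\omega_j|^2/(1-x_j)$. In the limit \eqref{eq:stat} becomes
\begin{equation}\label{eq:gamma}
\gamma_1+\gamma_2=\nu_q,\qquad\gamma_1k_1+\gamma_2k_2=\nu_p,\qquad\sum_j\frac{\gamma_jr_j\omega_j}{1-x_j}=S\ge0.
\end{equation}
By \eqref{eq:swap},
$$\frac{1-|z_j^*/\beta|^2}{1-|\alpha|^2}=\frac{1-s_j^2}{|1-s_j\omega_j^*\alpha|^2}\to k_j.$$
So $k_1\le k_2$ if $z^0$ is approached from the side $\{|z_1^*|>|z_2^*|\}$.

Fix a limit from this side, and denote by tildes the data of any other limit at $z^0$. We show that $\tilde\gamma_1\le\gamma_1$. By (iii), $\omega=e^{i\theta}\tilde\omega$ for some real $\theta$. Hence \eqref{eq:gamma} yields
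$$(\tilde\gamma_1-\gamma_1)(k_1-k_2)=\sum_j\tilde\gamma_j(k_j-\tilde k_j)=2\tilde S(1-\cos\theta)\ge0.$$
Suppose that $\tilde\gamma_1>\gamma_1$. Then $k_1=k_2$ and $e^{i\theta}\tilde S$ is real. So the last sum in \eqref{eq:gamma} stays real when $\gamma$ is replaced by the linearly independent vector $\tilde\gamma$. Therefore $\omega_j=\pm1$ and $k_j=(1-r_j\omega_j)/(1+r_j\omega_j)$. Now $k_1=k_2$ contradicts \eqref{eq:gap}.

We have shown that $u$ extends continuously to $H_q\setminus\ZZ$. Let $y=\log|z_1^*/z_2^*|$, which is pluriharmonic near this set. At any $z^0\in H_q\setminus\ZZ$ consider the path along which $z_2$ and $\arg z_1^*$ are constant. Whether or not a stationary disc passes through $z^0$, on this path
$$\liminf_{y\downarrow0}\frac{du}{dy}\ge\limsup_{y\uparrow0}\frac{du}{dy}.$$
So for $\eta>0$ no $C^2$ function touches $u+\eta|y|$ from above at a point of $H_q\setminus\ZZ$. At nearby points off $H_q$ this function is plurisubharmonic. Hence it is plurisubharmonic near $H_q\setminus\ZZ$, and we let $\eta\to0$.
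\end{proof}

The set $\ZZ$ is removable, so $u$ extends to a competitor. Thus $u=g=l$ on the dense set $\UU\cup\II$, and $g\equiv l$ by Lemma~\ref{lem:basic}(b). By Remarks~\ref{rem:reg} and~\ref{rem:sym} every stationary disc meets $\UU$, so $g\circ\phi\equiv v$ on it. Lemmas~\ref{lem:levi} and~\ref{lem:unique} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Here $\kappa\ge0$, and the condition reads $\kappa\le r_1r_2$. It is sufficient by Theorem~\ref{thm:KTZ} and Proposition~\ref{prop:bidisc}.

Let $\kappa>r_1r_2>0$ and suppose that $g\equiv l$. We work in the connected space $\DD^2\setminus\{p,q\}$. Let $\mathcal A$ be the union of $\II$ and of all stationary discs with $g\circ\phi\equiv v$ and $\kappa^2R^3\le x_1x_2$. On these discs $R$ is bounded away from $1$. By Lemma~\ref{lem:limit} and the upper semicontinuity of $g$, the set $\mathcal A$ is closed.

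If $g=\nu_pg_p$ at a point of a component of $\DD^2\setminus H_p$, then by the maximum principle this holds on the whole component, and by upper semicontinuity on its closure. The same is true for $q$. Let $\mathcal B$ be the union of the closures of all such components, for both poles. By Lemma~\ref{lem:extremal} the closed set $\mathcal A\cup\mathcal B$ contains $\UU\cup\II$, so it is the whole space.

The sets $\mathcal A$ and $\mathcal B$ are disjoint. On $\II$ we have $g=G<\min\{\nu_pg_p,\nu_qg_q\}$. Suppose that one of the stationary discs forming $\mathcal A$ meets the closure of a component on which, say, $g=\nu_p\log|z_j|$. As $\phi_1/\phi_2$ is not constant, the disc enters this component. Then $v=\nu_p\log|\phi_j|$ on an open set, hence everywhere. This is false at $\la=r$.

Since $\mathcal A$ is not empty, it is the whole space. In particular $z=(\frac12,-\frac12)$ lies on a disc marked at $0$ and $r$ with $v(\la)=g(z)$. Choose $j$ with $\re(z_j/\alpha)\le0$. The function $\phi_j/\alpha$ is not the constant $1$, so $s_j<1$. The Schwarz--Pick lemma gives
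$$|\beta|\ge|m_{s_j}(z_j/\alpha)|\ge|z_j/\alpha|.$$
Thus $|\alpha|>|\alpha\beta|\ge\frac12$, and
$$g(z)=(\nu_p-\nu_q)\log|\alpha|+\nu_q\log|\alpha\beta|>\nu_p\log\tfrac12=\nu_pg_p(z),$$
a contradiction.

Finally let $r_2=0$ and $\kappa>0$, which is the situation of \cite{CW}. Rescale the weights to $1$ and $a<1$, and take $r=r_1$. The competitor $U=(1-a)\log|z_1|+a\log|z_2|$ equals the potential on the discs $(\alpha,\omega\alpha)$ and $(\alpha,\omega\alpha\beta)$, $\omega\in\TT$. The function $g$ is invariant under rotations of $z_2$, hence convex in $\log|z_2|$. So $g=U$ where $0<|z_1z_1^*|<|z_2|<|z_1|$. If $g=l$ at such a point, a disc realizing $l$ satisfies $U\circ\phi\equiv v$. Then $|\phi_1|\to1$ at $\TT$, and Lemma~\ref{lem:rigid} gives a contradiction.
\end{proof}

\section{Proof for the ball}\label{sec:ball}

We first justify the definitions of Section~\ref{sec:results}.

\begin{lemma}\label{lem:param}
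Equations \eqref{eq:xyt} define a smooth function $R\mapsto t$ with positive derivative, which maps $(\rho^2,R_1)$ onto an interval $(0,t_1)$ with $t_1\le a$. For every $t\in(0,1)$ the attached maps $Z$ are univalent near $\overline\DD$, and their images $Z(\DD)$ are disjoint.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:xyt} reads $m_\rho(x)-ax=(1-a)R/\rho$. On $[0,\rho]$ the left side has negative derivative and goes from $\rho$ to $-a\rho$. The right side lies in $[0,\rho)$. So $x\in(0,\rho)$ is unique and depends smoothly on $R$. Clearly $t\to0$ as $R\to\rho^2$. We record that
$$\rho=\frac{x+y}{1+xy},\qquad1-\rho x=\frac{1-x^2}{1+xy},\qquad\frac{dy}{dx}=-\frac{1-y^2}{1-x^2}.$$

If $a=1$, then $x$ is constant and $dt/dR>0$. Let $a<1$. Then $dx/dR<0$, $y>x$, and since $R<1$,
$$1-a=\frac{\rho(y-x)}{R-\rho x}>\frac{y^2-x^2}{1-x^2}.$$
Eliminating $R$ gives $t=1+xy-(1-a)y(1-x^2)/(y-x)$. Hence
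$$-\frac{dt}{dx}=\frac{(1-a)P}{(y-x)^2}-\frac{(y-x)(1+xy)}{1-x^2},\qquad P=(x+y)(1+xy)-4xy^2.$$
Now $(x+y)P=(y-x)^2(1+xy)+4xy(1-y^2)$. Together with the lower bound for $1-a$ this gives $dt/dx<0$.

Let $R\to R_1$. If $\rho^2\le1-a$, then $x\to0$ and $s^2\to1-a$, so $t_1=a$. If $\rho^2>1-a$, then $x$ and $y$ have positive limits, which satisfy $1-\rho y=a(1-\rho x)$. This gives
$$t_1=1-y^2=a(1-x^2)<a.$$
So for $t=t_1$ the images of \eqref{eq:onep} and \eqref{eq:oneq} are $\{|z|<y\}$ and $\{|m_\rho(z)|<x\}$. These discs are externally tangent at $y$, and they shrink as $t$ grows.

It remains to prove that the map $Z$ in \eqref{eq:two} is univalent. It is a real rational function of degree two. Since $x<s$, formula \eqref{eq:two} shows that $Z'>0$ on $[0,1]$. Since $y<s$, formula \eqref{eq:swap} with $\omega=x$ shows that $Z'>0$ on $[-1,r]$. Let $\iota\neq\mathrm{id}$ be the real M\"obius involution with $Z\circ\iota=Z$. Then $\iota([-1,1])$ is disjoint from $[-1,1]$. The discs $\overline\DD$ and $\iota(\overline\DD)$ are symmetric with respect to the real axis, so they are disjoint too.
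\end{proof}

\begin{lemma}\label{lem:contact}
All attached discs lie in $\BB_2$. Each function $\delta_t\circ Z$ is smooth near $\TT$ and vanishes there together with its gradient.
\end{lemma}

\begin{proof}
For the disc \eqref{eq:two} put $X=|\alpha|^2$ and $Y=|\beta|^2$. Then
$$|1+sx\beta|^2(1-|Z|^2-|W|^2)=(1-X)|1+sx\beta|^2+(1-s^2)X(1-Y).$$
By \eqref{eq:id1} the right side is affine in $X$ and in $Y$. Evaluating it at $X,Y\in\{0,1\}$ we see that it equals
$$AY(1-X)+BX(1-Y)+(1-\rho x)(1-X)(1-Y),$$
where $A=(1-\rho x)(R-\rho x)/R$ and $B=(1-\rho x)(R-\rho y)/R$. By \eqref{eq:xyt} we have $B=aA$ and $(1-s^2)(1-x^2)=tA$. With $\xi=1/X-1$ and $\eta=1/Y-1$ we obtain
$$\frac{1-|Z|^2}{|W|^2}=1+\frac1t\Big(\xi+a\eta+\frac{R\,\xi\eta}{R-\rho x}\Big),\qquad-2v=\log(1+\xi)+a\log(1+\eta).$$
So the disc lies in $\BB_2$, and $\delta_t\circ Z=O(\xi^2+\eta^2)$ near $\TT$.

For \eqref{eq:onep} and \eqref{eq:oneq} let $\nu=1$ and $\nu=a$ respectively, and let $\xi=|\la|^{-2}-1$. Then $(1-|Z|^2)/|W|^2=1+\nu\xi/t$ and
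\begin{equation}\label{eq:deltaone}
2\,\delta_t\circ Z=t\log(1+\nu\xi/t)-\nu\log(1+\xi)=O(\xi^2).\qedhere
\end{equation}
\end{proof}

Fix $z\in\DD\setminus\{0,\rho\}$. Put $\Lambda(t)=|W(Z^{-1}(z))|$ if $z\in\Omega_t$, and $\Lambda(t)=\sqrt{1-|z|^2}$ otherwise.

\begin{lemma}\label{lem:cont}
We have $\Lambda(t)\to0$ as $t\to0$, and $\Lambda(t)=\sqrt{1-|z|^2}$ for $t$ close to $1$. The functions $t\mapsto\delta_t(z)$ and $\Lambda$ are continuous on $(0,1)$, with one exception. If $\rho$ and $|z|$ are both smaller than $s=\sqrt{1-a}$, then at $t=a$ the function $\Lambda$ jumps from $\sqrt a\,|z/s|\,|m_{\rho/s}(z/s)|$ to $\sqrt a\,|z/s|$.
\end{lemma}

\begin{proof}
As $t\to0$ the discs \eqref{eq:two} tend uniformly to $(\la,0)$. For $t$ close to $1$ we have $z\notin\Omega_t$. Continuity on $(0,t_1)$ and on $[t_1,1)$ follows from the last two lemmas. Let $t\uparrow t_1$.

If $\rho^2<1-a$, the discs \eqref{eq:two} tend uniformly to $(s\alpha,\sqrt a\,\alpha\beta)$, where $r=\rho/s$. For $t=a$ this disc defines the same function $\delta_a$ as \eqref{eq:onep}, because the terms with $\log|\beta|$ cancel. It also gives the stated jump.

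If $\rho^2\ge1-a$, then $r\to1$. We distinguish three regimes.
\begin{itemize}
\item For $\alpha$ in a compact subset of $\DD$ we have $\beta\to-1$, and $(Z,|W|,v)$ tends to the data of \eqref{eq:onep} at $\la=\alpha$.
\item For $\beta$ in a compact subset of $\DD$ we have $\alpha\to1$, and $(Z,|W|,v)$ tends to the data of \eqref{eq:oneq} at $\la=\beta$. If $t_1=a$, this means that $Z\to\rho$.
\item If $|\alpha|,|\beta|\to1$, then $v\to0$ and $|Z|^2+|W|^2\to1$.
\end{itemize}
For $z\in\Omega_{t_1}$ continuity now follows from Hurwitz's theorem and univalence. For $z\notin\Omega_{t_1}$ any preimages of $z$ fall into the third regime, which again gives continuity.
\end{proof}

\begin{lemma}\label{lem:comp}
Every $U_t$, $0\le t\le1$, is a competitor.
\end{lemma}

\begin{proof}
This is clear for $t=0$ and $t=1$. Otherwise write $U_t=t\log|w|+u_t(z)$, where $u_t=\delta_t-\frac t2\log(1-|z|^2)$. We have $u_t\circ Z=v-t\log|W|$. So on $\Omega_t$ the function $u_t$ differs by a harmonic function from
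$$(1-t)\log|z|+\max\{a-t,0\}\log|z-\rho|.$$
It is strictly subharmonic off $\overline{\Omega_t}$, and of class $C^1$ across $\partial\Omega_t$ by Lemma~\ref{lem:contact}. Hence $U_t$ is plurisubharmonic and has the required singularities. It remains to show that $\delta_t\le0$. For $t\ge t_1$ this follows from \eqref{eq:deltaone} and the concavity of the logarithm.

For $t<t_1$ consider $\partial(\delta_t/t)/\partial t=\partial(u_t/t)/\partial t$ on $\Omega_t$. It differs by a harmonic function from $-t^{-2}(\log|z|+a\log|z-\rho|)$. By Lemma~\ref{lem:contact} it vanishes on $\partial\Omega_t$. Therefore it equals $-t^{-2}\,v\circ Z^{-1}>0$. Suppose that $\delta_t(z)>0$ for some $t<t_1$. Then $z\neq0,\rho$, and as $t$ increases to $t_1$ the point $z$ remains in $\Omega_t$ while $\delta_t(z)/t$ increases. By Lemma~\ref{lem:cont} this gives $\delta_{t_1}(z)>0$, a contradiction.
\end{proof}

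\begin{proof}[Proof of Proposition~\ref{prop:ball} and Theorem~\ref{main}(b)]
Let $e\in\CC^{n-1}$ be a unit vector and let $(Z,W)$ be attached to $t$. By the definition of $\delta_t$ we have $U_t(Z,We)=v$. Hence $U_t=g=l$ on this disc. The same argument applies to the following pairs:
\begin{itemize}
\item $U_0$ and the disc $(\la,0)$;
\item $U_1$ and the discs $(0,\la e)$;
\item $U_a$ and the discs $(\rho,\sqrt{1-\rho^2}\,\la e)$, if $\rho^2\ge1-a$;
\item $U_a$ and the limit discs $(s\alpha,\sqrt a\,\alpha\beta e)$, if $\rho^2<1-a$.
\end{itemize}

Let $z\ne0,\rho$ and $w\ne0$. In the case $\rho^2<1-a$ assume also that $(z,w)\notin\Gamma$. By Lemma~\ref{lem:cont} and the intermediate value theorem, either $|w|=\Lambda(t)$ for some $t$, and then $z\in\Omega_t$, or the point lies on a limit disc. If $\rho^2<1-a$, the points $(\rho,w)\notin\Gamma$ with $w\ne0$ lie on the discs coming from \eqref{eq:onep}. So $g=l=\max_tU_t$ everywhere if $\rho^2\ge1-a$, and off $\Gamma$ otherwise.

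Let now $\rho^2<1-a$ and $s=\sqrt{1-a}$. For $|z|\le s$,
\begin{equation}\label{eq:Ua}
U_a(z,w)=(1-a)\log\frac{|z|}s+a\log\frac{|w|}{\sqrt a}.
\end{equation}
The function $g$ is invariant under unitary maps of $w$. So for fixed $z$ with $0<|z|<s$ the difference $g-U_a$ is a non-negative convex function of $\log|w|$. For $z\ne\rho$ it vanishes at both ends of the interval defining $\Gamma$. For $z=\rho$ it vanishes at the upper end and is bounded above as $w\to0$. Hence $g=U_a$ on $\Gamma$.

Suppose that $g=l$ at a point of $\Gamma$, and let $\phi=(\phi_1,\phi')$ realize $l$ there. By Lemma~\ref{lem:basic}(a),
$$a\log|\phi'|+u_a\circ\phi_1\equiv v.$$
Both summands are subharmonic, so both are harmonic off the marks. Since $u_a$ is strictly subharmonic for $|z|>s$, it follows that $|\phi_1|<s$ on $\DD$. By the weighted inequality of arithmetic and geometric means, the right side of \eqref{eq:Ua} vanishes on $\overline{\BB_n}$ only where $|z|=s$ and $|w|=\sqrt a$. Hence $|\phi_1|\to s$ at $\TT$. Lemma~\ref{lem:rigid}, applied to $(\phi_1/s,\phi'/\sqrt a)$ with $r=\rho/s$, shows that $\phi$ does not meet $\Gamma$. This contradiction proves that $g<l$ on $\Gamma$.
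\end{proof}

\section{Relations with other domains}

Both $g$ and $l$ decrease under holomorphic maps sending poles to the corresponding poles. So they are unchanged by restriction to a holomorphic retract containing the poles, and Theorem~\ref{main} gives necessary conditions in other domains.

\begin{corollary}
Let $D=\DD^n$, $n\ge2$, $p=0$ and $q=(r_1,\ldots,r_n)$, where $r_1\ge\dots\ge r_n\ge0$. If $|\nu_p-\nu_q|>r_1r_n(\nu_p+\nu_q)$, then $g\not\equiv l$.
\end{corollary}

\begin{proof}
The set $\{z_j=r_jz_1/r_1,\ 1<j<n\}$ is a retract containing both poles. It is a bidisc with the coordinates $z_1,z_n$.
\end{proof}

Two questions are not answered here. We have not determined the exact condition in $\DD^n$ for $n\ge3$. We also have no formula for the Green function of the bidisc when $0<r_1r_2<|\kappa|$.

\end{document}
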